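\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarkstar}{Remark}
\newtheorem*{definitionstar}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def \eps {\varepsilon}
\def \es {\emptyset}
\def \sm {\setminus}
\def \tri {\triangle}
\def \ce {\coloneqq}
\def \mA {\mathcal{A}}
\def \mE {\mathcal{E}}
\def \mF {\mathcal{F}}
\def \mG {\mathcal{G}}
\def \mM {\mathcal{M}}
\def \mS {\mathcal{S}}
\def \mY {\mathcal{Y}}
\def \bE {\mathbb{E}}

\title{Smallest Families Generating All Subsets}
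\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\mG$ of subsets of $[n]\ce\{1,2,\ldots,n\}$ is a \emph{$k$-generator} if every subset of $[n]$ is a disjoint union of at most $k$ members of $\mG$. In 2008, Frein, L\'ev\^eque and Seb\H{o} conjectured that the smallest $k$-generators consist of the non-empty subsets of the classes of a balanced partition of $[n]$ into $k$ classes. Ellis and Sudakov confirmed this for large $n$ when $k=2$ or $k$ divides $n$. We prove the conjecture for every $k$ and all sufficiently large $n$. We also show that the companion conjecture, in which the unions need not be disjoint, is false for every sufficiently large $k$.
\end{abstract}

\section{Introduction}

A basic question in extremal set theory is how many sets are needed to build every subset of a finite set in a bounded number of steps. Erd\H{o}s (see~\cite{FK}) asked for the smallest family such that every subset of $[n]$ is the union of at most two of its members. He conjectured that one should split $[n]$ into two almost equal classes and take the non-empty subsets of each. Frein, L\'ev\^eque and Seb\H{o}~\cite{FLS} posed the problem for unions of $k$ sets, both with and without the requirement that the sets be disjoint.

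The disjoint version also underlies a saturation problem of Erd\H{o}s and Kleitman~\cite{EK}, who asked for the minimum size $f(n,k)$ of a maximal $k$-wise intersecting family on $[n]$. Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran~\cite{BCH} determined $f(n,3)$ for large $n$. The main step in their proof is a stability theorem for families that generate almost all subsets by disjoint unions of two members.

To state the problem precisely, we write $2^Y$ for the power set of $Y$, and throughout the paper we write
\[
n=ks+r,\qquad 0\le r<k,
\]
with integers $s$ and $r$. A family $\mG\subseteq 2^{[n]}$ is a \emph{$k$-base} if every subset of $[n]$ is a union of at most $k$ members of $\mG$, where $\es$ is the union of no sets. It is a \emph{$k$-generator} if these members can always be chosen pairwise disjoint. A \emph{canonical $k$-generator} is a family of the form $(2^{Y_1}\cup\cdots\cup 2^{Y_k})\sm\{\es\}$, where $Y_1,\ldots,Y_k$ is a partition of $[n]$ into classes of size $s$ or $s+1$. It has $(k+r)2^s-k$ members.

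Frein, L\'ev\^eque and Seb\H{o} conjectured that no $k$-generator is smaller than a canonical one, and that for $n>2k$ there are no other extremal families. They verified the bound for $n\le 3k$. Ellis~\cite{Ellis} proved that for fixed $k$ every $k$-generator has at least $(1-o(1))k2^{n/k}$ members, which is asymptotically sharp exactly when $k$ divides $n$. Ellis and Sudakov~\cite{ES} then proved the conjecture for large $n$ in two cases: when $k=2$, and when $k$ divides $n$. For $k\ge3$ and the other $k-1$ residue classes of $n$, even the asymptotic answer was left open.

Our main result settles the conjecture for every $k$ and all sufficiently large $n$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $n$ be sufficiently large in terms of $k$. Then every $k$-generator for $[n]$ has at least $(k+r)2^s-k$ members, and equality holds only for canonical $k$-generators.
\end{theorem}

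We deduce Theorem~\ref{thm:main} from a stability result. Call $\mG$ a \emph{$(1-\delta)$-$k$-generator} if at least $(1-\delta)2^n$ subsets of $[n]$ are disjoint unions of at most $k$ members of $\mG$.

\begin{theorem}\label{thm:stab}
For every $k\ge2$ and $\eps>0$ there exists $\delta>0$ such that the following holds for sufficiently large $n$. If $\mG$ is a $(1-\delta)$-$k$-generator for $[n]$ with $|\mG|\le(k+r+\delta)2^s$, then there is a canonical $k$-generator $\mF$ with $|\mG\tri\mF|\le\eps2^s$.
\end{theorem}

\begin{remarkstar}
Theorem~\ref{thm:stab} was proved in~\cite{ES} when $k$ divides $n$, and in~\cite{BCH} when $k=2$. Those proofs study the graph of disjoint pairs in $\mG$. Our proof uses entropy instead, and treats all $k$ and $r$ at once.
\end{remarkstar}

Frein, L\'ev\^eque and Seb\H{o} further conjectured that disjointness makes no difference: no $k$-base should be smaller than a canonical $k$-generator (see~\cite[Conjecture~3]{ES}). We show that this is false.

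\begin{theorem}\label{thm:base}
For every $\eps>0$ and all sufficiently large $k$, the following hold.
\begin{enumerate}
\item[(i)] For every $n\ge k^9$ there is a $k$-base for $[n]$ of size at most $(1+\eps)k2^{n/k}$.
\item[(ii)] For $k^9\le n\le2^{\sqrt k}$, the minimum size of a $k$-base for $[n]$ lies between $\frac1e\,k2^{n/k}$ and $\left(\frac1e+\eps\right)k2^{n/k}$.
\end{enumerate}
\end{theorem}

If $k$ is large, $n\ge k^9$ and $r=\lfloor k/2\rfloor$, then a canonical $k$-generator has more than $1.06\,k2^{n/k}$ members. So~(i) gives counterexamples for every large $k$ and arbitrarily large $n$. By~(ii), the conjectured bound can be too large by a factor of about $e$ even when $k$ divides $n$. Our results do not decide the original question of Erd\H{o}s on $2$-bases, nor the conjecture on $k$-generators for small $n$.

\paragraph{Organization and notation:}
Section~\ref{sec:stab} contains the proof of Theorem~\ref{thm:stab}. In Section~\ref{sec:exact} we derive Theorem~\ref{thm:main} and record a consequence for $f(n,k)$. Section~\ref{sec:base} is devoted to Theorem~\ref{thm:base}.

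We write $H$ for Shannon entropy and $I$ for mutual information, both with natural logarithms, and $z_+\ce\max\{z,0\}$. Unless stated otherwise, asymptotic notation refers to $n\to\infty$ with $k$ fixed.

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

\subsection{Proof Overview}

Choose a uniformly random subset of $[n]$ and partition it into $k$ members of $\mG$. Together the parts have entropy $n\ln2$. If we bound the entropy of each part by the logarithm of the number of its possible values, we can hope at best for the bound $k2^{n/k}$, which corresponds to cubes of the possibly fractional dimension $n/k$. To detect that dimensions are integers, we replace the logarithm by a smaller function.

\begin{definitionstar}
For $m=(1+\tau)2^\ell$, where $\ell\ge0$ is an integer and $0\le\tau<1$, let $\psi(m)\ce(\ell+\tau)\ln2$.
\end{definitionstar}

Thus $\psi$ interpolates the logarithm linearly between consecutive powers of two. It is concave, so for all $m\ge1$,
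\begin{equation}\label{eq:tangent}
\psi(m)\le\left(s-1+m/2^s\right)\ln2.
\end{equation}

We expose the parts in a random order, as in Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}. The following lemma, which is the heart of the paper, says that a part with $m$ possible values then contributes at most $\psi(m)$. One should think of $A$ as one part of $S$ and of $W$ as the union of the parts exposed before it.

\begin{lemma}\label{lem:entropy}
There is an absolute constant $C$ with the following property. Let $\mA\subseteq2^{[n]}$, and let $S,A,W$ be random subsets of $[n]$ such that
\begin{enumerate}
\item[(a)] the distribution of $S$ is within total variation distance $\xi$ of the uniform distribution on $2^{[n]}$;
\item[(b)] $A\in\mA$, $A\subseteq S$ and $W\subseteq S\sm A$;
\item[(c)] conditioned on $(S,A)$, each element of $S\sm A$ lies in $W$ with probability at least $1/2$, and each pair of elements of $S\sm A$ is contained in $W$ with probability at least $1/3$.
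\end{enumerate}
Then there is a fixed set $Y\subseteq[n]$ such that
\[
H(A\mid W)+\frac1C\Pr[A\ne S\cap Y]\le\psi(|\mA|)+C\xi.
\]
\end{lemma}

Condition (c) holds whenever $S$ is partitioned into parts, one of which is $A$, and $W$ is the union of the parts preceding $A$ in a uniformly random order. As a first application, we obtain a partite form of the conjecture with no restriction on $n$.

\begin{proposition}\label{prop:partite}
Let $n,k\ge1$ and $\mA_1,\ldots,\mA_k\subseteq2^{[n]}$. If every subset of $[n]$ is a disjoint union $A_1\cup\cdots\cup A_k$ with $A_i\in\mA_i$ for all $i$, then $\sum_i|\mA_i|\ge(k+r)2^s$.
\end{proposition}

\begin{proof}
Fix such a representation for every set, and let $S=A_1\cup\cdots\cup A_k$ be uniformly random. Order $[k]$ uniformly at random, and let $W_i$ be the union of the sets $A_j$ with $j$ preceding $i$. Apply the chain rule for each order and average. With Lemma~\ref{lem:entropy} for $\xi=0$ and~\eqref{eq:tangent}, this gives
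\[
(ks+r)\ln2\le\sum_iH(A_i\mid W_i)\le\sum_i\psi(|\mA_i|)\le\Big(ks-k+2^{-s}\sum_i|\mA_i|\Big)\ln2.\qedhere
\]
\end{proof}

A general generator does not come with a partite structure. The next lemma provides a substitute: it assigns to each member a region of the ground set, in such a way that the regions of the parts of a typical set almost partition $[n]$.

\begin{lemma}\label{lem:regions}
Let $k\ge2$ be fixed, and let $\mG$ be a $(1-o(1))$-$k$-generator for $[n]$ with $|\mG|=O(2^{n/k})$. Then there are $\eta=o(1)$, a map $X\colon\mG\to2^{[n]}$ and a family $\mS$ of $(1-o(1))2^n$ subsets of $[n]$ such that every $S\in\mS$ has a partition into non-empty sets $A_1,\ldots,A_k\in\mG$ satisfying, for all $i$,
\[
(1-\eta)\frac nk\le\Big|X(A_i)\sm\bigcup_{j\ne i}X(A_j)\Big|\le|X(A_i)|\le(1+\eta)\frac nk.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stab} assuming Lemmas~\ref{lem:entropy} and~\ref{lem:regions}]
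It suffices to consider a sequence of $(1-o(1))$-$k$-generators $\mG$ with $n\to\infty$ and $|\mG|\le(k+r+o(1))2^s$, and to find canonical $k$-generators $\mF$ with $|\mG\tri\mF|=o(2^s)$. Take $\eta$, $X$ and $\mS$ from Lemma~\ref{lem:regions}, and fix the partition it provides for each $S\in\mS$. We call $A_1,\ldots,A_k$ the \emph{parts} of $S$, and $X(A_i)\sm\bigcup_{j\ne i}X(A_j)$ the \emph{private region} of $A_i$.

\medskip\noindent\emph{Step 1: exposing the parts.}
Choose $S\in\mS$ uniformly at random, and list its parts in a uniformly random order as $B_1,\ldots,B_k$. For each $j$, independently choose a uniformly random element $x_j$ of the private region of $B_j$, and put $W_j\ce\bigcup_{i<j}B_i$. The sequence $(x_1,B_1,\ldots,x_k,B_k)$ determines all our choices, so its entropy is at least
\[
n\ln2+\ln k!+k\ln(n/k)-o(1).
\]
The element $x_j$ avoids $\bigcup_{i<j}X(B_i)$. Hence, given the earlier terms of the sequence, it has at most $(k-j+1+k\eta)n/k$ possible values. In the chain rule, the terms $x_1,\ldots,x_k$ therefore contribute at most $\ln k!+k\ln(n/k)+o(1)$, and so
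\[
\sum_{j=1}^kH(B_j\mid x_j,W_j)\ge n\ln2-o(1).
\]
Let $J\in[k]$ be uniform and independent of everything else, and put $(x,A,W)\ce(x_J,B_J,W_J)$. Then
\begin{equation}\label{eq:lower}
H(A\mid x,W)\ge H(A\mid x,W,J)\ge\frac nk\ln2-o(1).
\end{equation}

\medskip\noindent\emph{Step 2: applying Lemma~\ref{lem:entropy}.}
The private regions of the parts of $S$ are disjoint, so the pair $(S,x)$ takes each value with probability at most $(1+o(1))/(n2^n)$. In particular, it is within total variation distance $o(1)$ of uniform on $2^{[n]}\times[n]$. Let $\xi_x$ be the total variation distance between the conditional distribution of $S$ given $x$ and the uniform distribution on $2^{[n]}$. Then $\bE\xi_x=o(1)$.

The part $A$ always belongs to
\[
\mG_x\ce\{G\in\mG\colon x\in X(G),\ |X(G)|\le(1+\eta)n/k\}.
\]
Since $x$ takes each value with probability at most $(1+o(1))/n$, double counting gives $\bE|\mG_x|\le(1+o(1))|\mG|/k\le(1+r/k+o(1))2^s$. By~\eqref{eq:tangent},
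\begin{equation}\label{eq:upper}
\bE\psi(|\mG_x|)\le\frac nk\ln2+o(1).
\end{equation}
The pair $(S,x)$ determines $A$, and conditioned on this pair the order of the parts is still uniform. Thus Lemma~\ref{lem:entropy} applies to $\mG_x$ and the conditional distribution of $(S,A,W)$ given $x$. Let $Y_x$ be the set it provides. Averaging over $x$ and comparing~\eqref{eq:lower} with~\eqref{eq:upper}, we obtain
\begin{equation}\label{eq:trace}
\Pr[A\ne S\cap Y_x]=o(1).
\end{equation}

\medskip\noindent\emph{Step 3: finding the partition.}
By Markov's inequality, there is $\zeta=o(1)$ such that with probability $1-o(1)$ the element $x$ satisfies $\Pr[A\ne S\cap Y_x\mid x]+\xi_x\le\zeta$. Let $\mY$ be the collection of sets $Y_x$ arising from such values of $x$. Each $Y\in\mY$ has the following property:
\begin{equation}\label{eq:property}
\text{for at least $(1-\zeta)2^n$ sets $T\subseteq[n]$, we have $T\in\mS$ and $T\cap Y$ is a part of $T$.}
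\end{equation}
Suppose that distinct $Y,Y'\in\mY$ intersect, and pick $u\in Y\cap Y'$ and $v\in Y\tri Y'$. A quarter of all sets $T$ contain $u$ and $v$. For these, $T\cap Y$ and $T\cap Y'$ are distinct and intersect, so they are not both parts of $T$. This contradicts~\eqref{eq:property}. Hence the members of $\mY$ are pairwise disjoint. Since each $T\in\mS$ has only $k$ parts, \eqref{eq:property} also gives $|\mY|\le k$.

By~\eqref{eq:trace} and a union bound over the $k$ values of $J$, with probability $1-o(1)$ every part of $S$ has the form $S\cap Y$ with $Y\in\mY$. Therefore $|\mY|=k$. Moreover, $\mY$ covers $[n]$, because any fixed element lies in $S$ with probability $1/2+o(1)$. So $\mY=\{Y_1,\ldots,Y_k\}$ is a partition of $[n]$.

By~\eqref{eq:property}, $\mG$ contains at least $(1-\zeta)2^{|Y_i|}$ non-empty subsets of each $Y_i$. Hence $\sum_i2^{|Y_i|}\le(k+r+o(1))2^s$. Every integer $y$ satisfies $2^y\ge(1+y-s)2^s$, and the difference is at least $2^{s-1}$ unless $y\in\{s,s+1\}$. As $\sum_i(1+|Y_i|-s)=k+r$, all the $Y_i$ have size $s$ or $s+1$. The corresponding canonical $k$-generator $\mF$ satisfies $|\mF\sm\mG|=o(2^s)$ and $|\mG|\le|\mF|+o(2^s)$, so $|\mG\tri\mF|=o(2^s)$.
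\end{proof}

\subsection{Proof of Lemma~\ref{lem:regions}}

The regions are defined by sampling, in the spirit of Alon and Frankl~\cite{AF}.

\begin{proof}[Proof of Lemma~\ref{lem:regions}]
Let $t\ce\lceil\sqrt n\rceil$, and choose $G_0,G_1,\ldots,G_t\in\mG$ independently and uniformly at random. For $A\in\mG$, define
\[
X(A)\ce[n]\sm\bigcup\{G_i\colon1\le i\le t,\ G_i\cap A=\es\}.
\]
Then $A\subseteq X(A)$, and $X$ takes at most $2^t$ values. Fix $A\in\mG$ and $x\in[n]$. For $0\le i\le t$, consider the event that $i$ is the only index in $\{0,\ldots,t\}$ with $x\in G_i$ and $G_i\cap A=\es$. These events are disjoint and equally likely. For $i=0$, the event says that $G_0\cap A=\es$ and $x\in G_0\cap X(A)$. Summing over $A$ and $x$, we may therefore fix $G_1,\ldots,G_t$ so that
\begin{equation}\label{eq:sample}
\sum_{A,G\in\mG\colon A\cap G=\es}|G\cap X(A)|\le|\mG|^2n/t.
\end{equation}

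At most $(|\mG|+1)^{k-1}=o(2^n)$ sets are unions of fewer than $k$ members of $\mG$. So all but $o(2^n)$ sets $S$ have a partition into non-empty sets $A_1,\ldots,A_k\in\mG$, and we fix one for each. Let $\mS$ consist of those $S$ with the following three properties, each of which fails for only $o(2^n)$ sets.
\begin{enumerate}
\item[(1)] We have $\sum_{i\ne j}|A_i\cap X(A_j)|\le n^{2/3}$. Indeed, by~\eqref{eq:sample}, the sum of the left side over all $S$ is at most $k^2|\mG|^kn/t=O(2^n\sqrt n)$.
\item[(2)] If $Z$ is the intersection of two values of $X$ and $|Z|\ge4n^{2/3}$, then $|S\cap Z|>n^{2/3}$. By the Chernoff bound, this fails for at most a $4^te^{-n^{2/3}/2}$ fraction of all sets.
\item[(3)] We have $|X(A_i)|\ge n/k-n^{2/3}$ for all $i$. Since $A\subseteq X(A)$, at most $2^{t+n/k-n^{2/3}}=o(2^{n/k})$ members of $\mG$ have a smaller region, and these occur in only $o(2^n)$ tuples.
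\end{enumerate}
Let $S\in\mS$ and $i\ne j$. Every element of $S\cap X(A_i)\cap X(A_j)$ lies in a part $A_h$ with $h\ne i$ or $h\ne j$, so it is counted in~(1). By~(2), it follows that $|X(A_i)\cap X(A_j)|\le4n^{2/3}$. By~(3), each set $X(A_i)\sm\bigcup_{j\ne i}X(A_j)$ has at least $n/k-4kn^{2/3}$ elements. These $k$ sets are disjoint and $X(A_i)$ avoids $k-1$ of them, so $|X(A_i)|\le n/k+4k^2n^{2/3}$. We may take $\eta=4k^3n^{-1/3}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:entropy}}

We compare $\mA$ with the cube on the elements that often lie in $A$; a similar frequency threshold is used in~\cite{ES,BCH}. In this subsection, $O(\xi)$ denotes a quantity whose absolute value is at most an absolute constant times $\xi$.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Write $m\ce|\mA|=(1+\tau)2^\ell$ as in the definition of $\psi$, and put
\[
L\ce\ln m-H(A\mid W),\qquad\gamma\ce\ln m-\psi(m)=\ln(1+\tau)-\tau\ln2.
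\]
Then $L\ge0$ and $0\le\gamma\le\min\{\tau,0.06\}$. By taking $C$ large, we may assume that $\xi\le0.01$. Let
\[
Y\ce\{x\in[n]\colon\Pr[x\in A]\ge0.3\}.
\]
If $x\notin Y$, then $\Pr[x\in S\sm A]\ge0.2-\xi$, so by (c),
\begin{equation}\label{eq:outside}
\Pr[x\in W]\ge0.1-\xi\qquad\text{for all }x\notin Y.
\end{equation}

Let $A'$ be a copy of $A$ that is independent of $W$. Given $W$, the distribution of $A$ is supported on sets disjoint from $W$. Hence
\[
L\ge I(A;W)\ge\bE\big[-\ln\Pr[A'\cap W=\es\mid W]\big].
\]
By the definition of $Y$, and by~\eqref{eq:outside}, this gives
\begin{equation}\label{eq:block}
L\ge\ln(10/7)\Pr[W\cap Y\ne\es]\qquad\text{and}\qquad L\ge\Pr[A'\cap W\ne\es]\ge0.09\Pr[A\not\subseteq Y].
\end{equation}
By (c), we have $\Pr[A\cap Y\ne S\cap Y]\le2\Pr[W\cap Y\ne\es]$. Thus $\Pr[A\ne S\cap Y]\le18L$. It now suffices to prove that
\begin{equation}\label{eq:goal}
L\ge1.001\gamma-O(\xi),
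\end{equation}
since then $\psi(m)-H(A\mid W)=L-\gamma\ge L/1001-O(\xi)$.

If $|Y|\le\ell$, let $X$ be any $\ell$-element subset of $[n]$ containing $Y$. Otherwise let $X\ce Y$. The \emph{trace} of $a\in\mA$ is $a\cap X$. Let $\mM$ be the family of subsets of $X$ that are not traces. For each trace, declare one member with that trace to be \emph{main}, choosing the trace itself if it belongs to $\mA$. The other members are \emph{extra}. Define
\[
\mu\ce|\mM|/2^{|X|},\qquad\sigma\ce(\text{number of extra members})/2^{|X|},\qquad\omega\ce\Pr[W\cap X\ne\es].
\]
Then $m=(1-\mu+\sigma)2^{|X|}$. We will use three facts.
\begin{enumerate}
\item[(F1)] Each extra member meets $W$ with probability at least $0.1-\xi$. Indeed, it has an element outside $X\supseteq Y$, and~\eqref{eq:outside} applies.
\item[(F2)] Each element of $X$ lies in at least $(1/2-\mu)2^{|X|}$ main members.
\item[(F3)] We have $\mu\le2\omega+\xi$. Indeed, if $S\cap X\in\mM$, then $S\sm A$ meets $X$, and (c) applies.
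\end{enumerate}

We bound the entropy by assigning weights to the members of $\mA$. If $g(a,W)\ge0$ is a function with $g(A,W)>0$ almost surely, then Gibbs' inequality followed by Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
H(A\mid W)\le\ln\Big(\bE\sum_{a\in\mA}g(a,W)\Big)-\bE\ln g(A,W).
\end{equation}
We always set $g(a,W)=0$ when $a\cap W\ne\es$, so we only specify $g$ for disjoint $a$ and $W$.

\begin{claim}\label{clm:small}
If $|X|=\ell$, then~\eqref{eq:goal} holds.
\end{claim}

\begin{proof}
Here $\sigma=\tau+\mu$. Since $\gamma\le\tau$, it is enough to show that
\begin{equation}\label{eq:goalsmall}
H(A\mid W)\le(\ell+\tau)\ln2-0.001\tau+O(\xi).
\end{equation}

Suppose first that $\omega\ge0.1$ or $\tau\ge3/4$, and take $g=1$. Applying (F2) to the main members and (F1) to the extra members, we get
\[
2^{-\ell}\,\bE\sum_ag(a,W)\le1+\tau-\omega(1/2-\mu)_+-0.1(\tau+\mu)+O(\xi).
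\]
If $\omega\ge0.1$, then up to the error term this is at most
\[
0.95+0.9\tau\le1+0.692\tau+0.239\tau^2\le e^{0.692\tau},
\]
where the first inequality holds because $0.208^2<4\cdot0.05\cdot0.239$. If $\tau\ge3/4$, then up to the error term it is at most $1+0.9\tau\le e^{0.692\tau}$; by convexity, it is enough to check this at $\tau=3/4$, where $e^{0.519}>1.68$. As $0.692<\ln2-0.001$, in both cases~\eqref{eq:gibbs} implies~\eqref{eq:goalsmall}.

Now suppose that $\omega<0.1$ and $\tau<3/4$. By (F3), $\mu<1/4$, so there are more than $\tau2^\ell$ traces. Note that $\tau2^\ell=m-2^\ell$ is an integer. Select $\tau2^\ell$ extra members, and then select $\tau2^\ell$ traces, including the traces of all selected extra members. Call a member \emph{light} if it is a selected extra member or the main member of a selected trace. There are $2\tau2^\ell$ light members. For a parameter $\theta\in[2/3,4/5]$, set
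\[
g(a,W)\ce\begin{cases}
\theta&\text{if $a$ is light and }W\cap X=\es,\\
1/\theta&\text{if $a$ is light and }W\cap X\ne\es,\\
1&\text{if $a$ is not light.}
\end{cases}
\]
Condition on $(S,A)$. If $A\cap X\ne S\cap X$, then $W$ meets $X$ with probability at least $1/2$, so $\ln g(A,W)$ has non-negative conditional expectation. If $A\cap X=S\cap X$, then $g(A,W)\ge\theta$, and $g(A,W)=1$ unless $S\cap X$ is a selected trace. Hence
\[
\bE\ln g(A,W)\ge(\tau+\xi)\ln\theta.
\]

To estimate the total weight, first ignore the fact that extra members may meet $W$. If $W\cap X=\es$, then the total weight is $(1-\tau+2\tau\theta)2^\ell$. If $W\cap X\ne\es$, then by (F2) it is at most $(1-\tau+2\tau/\theta-1/2+\mu)2^\ell$. We have counted each of the $\tau2^\ell$ light extra members with weight at least $\theta$, and each of the other $\mu2^\ell$ extra members with weight $1$. Using (F1) to correct for them, we obtain
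\begin{align*}
2^{-\ell}\,\bE\sum_ag(a,W)&\le1-\tau+2\tau\theta+\omega\big(2\tau(1/\theta-\theta)-1/2+\mu\big)-0.1(\tau\theta+\mu)+O(\xi)\\
&\le z+O(\xi),
\end{align*}
where we used $\omega<0.1$ and put
\[
z\ce1+(1.9\theta-1)\tau+\big(0.2(1/\theta-\theta)\tau-0.05\big)_+.
\]
By~\eqref{eq:gibbs}, $H(A\mid W)\le\ell\ln2+\ln z-\tau\ln\theta+O(\xi)$. So~\eqref{eq:goalsmall} follows if we can choose $\theta$ and $\lambda\le\ln(2\theta)-0.001$ with $z\le e^{\lambda\tau}$. We use the following values.
\[
\begin{array}{c|c|c|c}
\text{range of }\tau&\theta&\lambda&\text{upper bound on }z\\\hline
{[0,0.3]}&2/3&0.28&1+4\tau/15\\
{[0.3,0.5]}&3/4&0.404&\max\{1+0.425\tau,\ 0.95+0.542\tau\}\\
{[0.5,0.75]}&4/5&0.469&\max\{1+0.52\tau,\ 0.95+0.61\tau\}
\end{array}
\]
In each row, the last entry is at most $1+\lambda\tau+\lambda^2\tau^2/2\le e^{\lambda\tau}$. This is clear in the first row. In the second row it follows from $0.0816\tau\ge0.021$ and $0.0816\tau^2-0.138\tau+0.05\ge0$, where the quadratic is decreasing on the range and positive at $0.5$. In the third row it follows from $0.109\tau\ge0.051$ and $0.109\tau^2-0.141\tau+0.05\ge0$, where the quadratic has no real root.
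\end{proof}

\begin{claim}\label{clm:large}
If $|X|>\ell$, then~\eqref{eq:goal} holds.
\end{claim}

\begin{proof}
Here $X=Y$. If $\mu\ge0.34$, then~\eqref{eq:block} and (F3) give $L\ge0.17\ln(10/7)-\xi\ge0.0606-\xi$, which suffices since $\gamma\le0.06$. So assume that $\mu<0.34$. This forces $|X|=\ell+1$, as otherwise $\mu>1/2$. Write $m=(1-d)2^{|X|}$. Then $d=(1-\tau)/2$ and
\[
\mu=d+\sigma,\qquad\gamma=\ln(1-d)+2d\ln2\le0.39d.
\]
Define $\alpha,\beta\ge1$ by
\[
\ln\alpha\ce\frac{2(1-2\mu)}{1+2\mu+4\sigma},\qquad\beta\ce\frac{1-d}{1/4+\sigma}.
\]
Both are bounded by absolute constants. The inequality $\ln y\ge2(y-1)/(y+1)$ for $y\ge1$, applied to $y=(1/2+\sigma)/(\mu+\sigma)$, shows that $\alpha(\mu+\sigma)\le1/2+\sigma$. Set
\[
g(a,W)\ce\begin{cases}
\alpha&\text{if }|W\cap X|=1\text{ and }(a\cup W)\cap X\in\mM,\\
\beta&\text{if }|W\cap X|\ge2,\\
1&\text{otherwise.}
\end{cases}
\]
Then $g(A,W)\ge1$. Suppose that $S\cap X\in\mM$, so that $(S\sm A)\cap X$ is non-empty. If this set has one element, then by (c) we have $g(A,W)=\alpha$ with conditional probability at least $1/2$. If it has more, then $g(A,W)=\beta$ with conditional probability at least $1/3$. Thus
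\[
\bE\ln g(A,W)\ge\mu\min\left\{\tfrac12\ln\alpha,\tfrac13\ln\beta\right\}-O(\xi).
\]

Again we first bound the total weight while counting all extra members, whether or not they meet $W$. If $W\cap X=\es$, the total is $m$. If $|W\cap X|=1$, then at most $2^{|X|-1}$ main members avoid $W$, and at most $|\mM|$ of them have weight $\alpha$. So the total is at most
\[
\big(1/2+(\alpha-1)\mu+\alpha\sigma\big)2^{|X|}\le(1-\mu+\sigma)2^{|X|}=m.
\]
If $|W\cap X|\ge2$, the total is at most $\beta(1/4+\sigma)2^{|X|}=m$. In each case every extra member was counted with weight at least $1$, so (F1) gives $\bE\sum_ag(a,W)\le m-(0.1-\xi)\sigma2^{|X|}$. By~\eqref{eq:gibbs}, we conclude that $L\ge\min\{L_1,L_2\}-O(\xi)$, where
\[
L_1\ce\frac{\mu(1-2\mu)}{1+2\mu+4\sigma}+\frac\sigma{10},\qquad L_2\ce\frac\mu3\ln\beta+\frac\sigma{10(1-d)}.
\]
It remains to check that $L_1,L_2\ge1.001\gamma$.

If $\mu\le0.11$, then $\sigma\le\mu$ gives $L_1\ge0.78\mu/1.66\ge0.46d$, which is enough. If $0.11\le\mu\le0.34$, we write $\sigma/10=(1+2\mu+4\sigma)/40-(1+2\mu)/40$ and apply the AM--GM inequality to get
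\[
L_1\ge\sqrt{\frac{\mu(1-2\mu)}{10}}-\frac{1+2\mu}{40}.
\]
The right side is concave in $\mu$ and exceeds $0.062$ at both ends of the interval, which is again enough.

For $L_2$, we use $\ln\beta\ge\ln4+\ln(1-d)-4\sigma$ and $\mu=d+\sigma$ to obtain
\[
L_2\ge\frac d3\ln\big(4(1-d)\big)+\frac\sigma3(\ln4-4\mu)+\sigma\left(\frac1{10(1-d)}+\frac{\ln(1-d)}3\right).
\]
The last two terms are non-negative, because $4\mu<1.36<\ln4$ and $-(1-d)\ln(1-d)<0.3$ for $0\le d\le0.34$. Since $-\ln(1-d)\ge d(1+d/2)$ and $(1-d/3)(1+d/2)\ge1$, it follows that
\[
L_2-\gamma\ge-\left(1-\frac d3\right)\ln(1-d)-\frac43d\ln2\ge\left(1-\frac43\ln2\right)d\ge0.07d\ge0.001\gamma.\qedhere
\]
\end{proof}

Claims~\ref{clm:small} and~\ref{clm:large} establish~\eqref{eq:goal}, and with it Lemma~\ref{lem:entropy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:exact}

As in~\cite{ES,BCH}, we pass from stability to the exact result by showing that a canonical generator cannot be improved by a small modification.

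Let $\mG$ be a $k$-generator for $[n]$ with $|\mG|\le(k+r)2^s-k$. By Theorem~\ref{thm:stab}, there is a canonical $k$-generator $\mF$, with classes $Y_1,\ldots,Y_k$, such that $|\mG\tri\mF|=o(2^s)$. Put
\[
\mE\ce\mG\sm(\mF\cup\{\es\}),\qquad\mM_i\ce(2^{Y_i}\sm\{\es\})\sm\mG.
\]
We may assume that $M\ce|\mM_1|$ is the largest of the numbers $|\mM_i|$. Since $|\mG|\le|\mF|$, we have $|\mE|\le kM$. If $M=0$, then $\mG=\mF$ and we are done. Suppose for a contradiction that $M\ge1$, and note that $M=o(2^s)$.

Call $T\in\mM_1$ \emph{poor} if at most $2k$ members $E\in\mE$ satisfy $E\cap Y_1=T$. At least $M/2$ sets are poor. No member of $\mE$ is contained in $Y_1$. So for each poor $T$ we can choose a set $R_T\subseteq[n]\sm Y_1$ of size at most $2k$ that meets every $E\in\mE$ with $E\cap Y_1=T$. Let $\mS$ be the family of sets $S$ such that $T\ce S\cap Y_1$ is poor, $S\cap R_T=\es$, and $S$ meets every class $Y_i$. For large $n$,
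\begin{equation}\label{eq:many}
|\mS|\ge\frac M2\cdot2^{n-|Y_1|-2k-1}=\Omega\big(M2^{(k-1)s}\big).
\end{equation}

\begin{claim}\label{clm:few}
We have $|\mS|=O\big(M^22^{(k-2)s}\big)$.
\end{claim}

\begin{proof}
Partition each $S\in\mS$ into at most $k$ non-empty members of $\mG$, and let $T=S\cap Y_1$. If no member of $\mE$ is used, then, as $S$ meets all $k$ classes, the parts are the sets $S\cap Y_i$. This is impossible because $T\notin\mG$.

Suppose that exactly one member $E\in\mE$ is used. The other parts meet at most $k-1$ classes, so $S\cap Y_i=E\cap Y_i$ for some $i$. If $i=1$, then $E$ meets $R_T$, contrary to $S\cap R_T=\es$. So $i\ne1$, and $S$ is determined by $i$, $E$, $T$ and its intersections with the remaining $k-2$ classes. This accounts for at most $k\cdot kM\cdot M\cdot2^{(k-2)(s+1)}$ sets.

Finally, at most $(kM)^2(|\mG|+1)^{k-2}$ sets use two or more members of $\mE$.
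\end{proof}

Claim~\ref{clm:few} and~\eqref{eq:many} give $M=\Omega(2^s)$, a contradiction. This proves Theorem~\ref{thm:main}.

\medskip

Theorem~\ref{thm:stab} also gives the following bound for the problem of Erd\H{o}s and Kleitman. For $r=0$ it appears in~\cite{BCH}.

\begin{cor}
For every $k\ge3$ there is $c>0$ such that $f(n,k+1)\ge(k+r+c)2^s$ for all sufficiently large $n$.
\end{cor}

\begin{proof}
Otherwise there are maximal $(k+1)$-wise intersecting families $\mF$, with $n\to\infty$, of size at most $(k+r+o(1))2^s$. The family $\mG$ of complements of members of $\mF$ is closed under taking subsets. By maximality, every set outside $\mF$ is covered by at most $k$ members of $\mG$, and hence is a disjoint union of at most $k$ members of $\mG$. By Theorem~\ref{thm:stab}, all but $o(2^{n/k})$ members of $\mG$ lie in $2^{Y_1}\cup\cdots\cup2^{Y_k}$ for some partition of $[n]$ into classes of size $n/k+O(1)$. Janzer~\cite[Lemma~1.2]{Jan} proved that, for $k\ge3$ and large $n$, the complements of the members of such a family never form a maximal $(k+1)$-wise intersecting family.
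\end{proof}

\section{The Case of Arbitrary Unions}\label{sec:base}

In this section, asymptotic notation refers to $k\to\infty$. Once the sets may overlap, a random construction becomes efficient: the union of $k$ independent random sets, each omitting every element independently with probability $2^{-1/k}$, is exactly uniform.

We use Janson's inequality~\cite[Theorem~2.14]{JLR} in the following form. Consider a random subset of a finite set whose elements are included independently, and a collection of target subsets. Let $\Lambda$ be the expected number of targets that it contains, and let $\Delta$ be the expected number of ordered pairs of distinct intersecting targets that it contains. Then it contains no target with probability at most $\exp\big(-\Lambda^2/(2\Lambda+2\Delta)\big)$.

\begin{lemma}\label{lem:random}
Let $k$ be large, $k^9\le b\le2^{\sqrt k}$ and $K\in\{k,k^2\}$. Define $\lambda>0$ by $\binom Kk\lambda^k=10b$. Then there are families $\mA_1,\ldots,\mA_K\subseteq2^{[b]}$, each of size at most $(1+o(1))\lambda2^{b/k}$, such that every subset of $[b]$ is a union of $k$ sets taken from $k$ different families.
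\end{lemma}

\begin{proof}
Note that $k^{-2}\le\lambda\le2$. Put $\rho\ce2^{1/k}-1$. Independently for each $i\in[K]$ and each non-empty $A\subseteq[b]$, place $A$ in $\mA_i$ with probability $\lambda\rho^{|A|}$. Then $\bE|\mA_i|\le\lambda(1+\rho)^b=\lambda2^{b/k}$. By the Chernoff bound, with probability $1-o(1)$ all the families have size at most $(1+o(1))\lambda2^{b/k}$.

Fix $S\subseteq[b]$ of size $u\ge k^8$. A \emph{cover} of $S$ is a tuple $(A_i)_{i\in P}$ with union $S$, where $P\subseteq[K]$ and $|P|=k$. Its \emph{weight} is $\rho^{\sum_i|A_i|}$. For fixed $P$, the weights sum to $((1+\rho)^k-1)^u=1$. They define a probability distribution in which the elements of $S$ independently choose the sets that contain them.

For $\es\ne Q\subsetneq P$, put $y\ce2^{1-|Q|/k}$. Then $y-1\ge1/(2k)$ and $2-y\ge1/k$. Under the distribution above, each element of $S$ avoids $\bigcup_{i\in Q}A_i$ with probability $y-1$. Call a cover \emph{regular} if, for every such $Q$, at least $(y-1-k^{-3})u$ elements of $S$ avoid this union. By Hoeffding's inequality, the irregular covers with index set $P$ have total weight at most $2^ke^{-2u/k^6}\le1/2$. All sets in a regular cover are non-empty, as one sees by taking $|Q|=k-1$. Hence the expected number $\Lambda$ of regular covers with $A_i\in\mA_i$ for all $i\in P$ is at least $\frac12\binom Kk\lambda^k=5b$.

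We view a regular cover as a target consisting of the $k$ pairs $(i,A_i)$. Fix a regular cover and a set $Q$ as above, and let $v$ be the number of elements of $S$ outside $\bigcup_{i\in Q}A_i$. Given $k-|Q|$ further indices, the total weight of the additional sets, summed over all ways to complete $(A_i)_{i\in Q}$ to a cover, is $y^{u-v}(y-1)^v$. By regularity, the logarithm of this quantity is at most
\[
u\big((2-y)\ln y+(y-1)\ln(y-1)\big)+\frac{u\ln(4k)}{k^3}\le-\frac u2(y-1)(2-y)^2+\frac{u\ln(4k)}{k^3}\le-\frac u{5k^2}.
\]
Here we used $\ln y\le y-1$ and $\ln(y-1)\le-(2-y)-(2-y)^2/2$. There are at most $2^k$ choices for $Q$ and at most $K^k$ choices for the further indices. Therefore
\[
\Delta\le\Lambda\cdot2^kK^k\cdot2^k\cdot e^{-u/(5k^2)}\le\Lambda,
\]
where the second factor $2^k$ bounds the power of $\lambda$. By Janson's inequality, the probability that no cover of $S$ appears is at most $e^{-\Lambda/4}\le e^{-5b/4}$. By a union bound, with probability $1-o(1)$ every $S$ of size at least $k^8$ has a cover.

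Every smaller set is a union of $k$ sets of size at most $k^7$. Add all such sets to each family. There are at most $(b+1)^{k^7}=2^{o(b/k)}$ of them, so the bound on the sizes is unaffected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
For (i), choose $b\equiv n\pmod k$ with $k^9\le b<k^9+k$, so that $b\le n$. Apply Lemma~\ref{lem:random} with $K=k$, in which case $\lambda=(10b)^{1/k}=1+o(1)$. Partition $[n]\sm[b]$ into sets $Z_1,\ldots,Z_k$ of equal size. Then
\[
\bigcup_{i=1}^k\{A\cup B\colon A\in\mA_i,\ B\subseteq Z_i\}
\]
is a $k$-base of size at most $(1+o(1))k2^{b/k}2^{(n-b)/k}=(1+o(1))k2^{n/k}$.

For (ii), apply Lemma~\ref{lem:random} with $b=n$ and $K=k^2$. Since $\binom Kk^{1/k}=(1+o(1))eK/k$, the $k$-base $\mA_1\cup\cdots\cup\mA_K$ has size at most $(1+o(1))K\lambda2^{n/k}=(1/e+o(1))k2^{n/k}$. Conversely, a $k$-base $\mG$ contains all $n\ge k$ singletons, and so
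\[
2^n\le\sum_{j\le k}\binom{|\mG|}j\le\left(\frac{e|\mG|}k\right)^k.\qedhere
\]
\end{proof}

Thus the two problems of Frein, L\'ev\^eque and Seb\H{o} have different answers. It would be interesting to find the least $k$ for which some $k$-base is smaller than a canonical $k$-generator. The conjecture of Erd\H{o}s asserts that it is greater than $2$.

\end{document}
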